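\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\md}{\mathrm{d}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title{Ramanujan-type series for all periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
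We determine the numbers which, like Sun's $520/\pi$, are sums of geometrically convergent series of binomial sums. They are exactly the $d$-dimensional periods divided by $\pi^d$, where $d\ge0$. We then show that the algebra of formal periods, including $1/\pi$, can be presented by rational functions with Stokes' formula as the only relation. Hence the period conjecture of Kontsevich and Zagier holds if and only if every rational function with mean zero on a torus has a rational telescoping certificate.
\end{abstract}

\section{Introduction}

The formula
\begin{equation}\label{eq:sun}
  \frac{520}{\pi}=\sum_{n=0}^\infty\frac{1054n+233}{480^n}\binom{2n}{n}
  \sum_{k=0}^n\binom nk^2\binom{2k}{n}(-1)^k8^{2k-n},
\end{equation}
conjectured by Sun \cite{sun} and proved by Rogers and Straub \cite{rs}, belongs to a long line of series that starts with Ramanujan \cite{ramanujan}. Let us call $\sum A_n$ a \emph{binomial series} if $\limsup|A_n|^{1/n}<1$ and $A_n$ is a binomial sum over $\Qb$ in the sense of \cite{bls}. This means that $A_n$ is built from binomial coefficients, Kronecker deltas and geometric sequences by linear combinations, products, affine substitutions of the indices and indefinite summation. Which numbers are sums of such series, and why does $\pi$ stay in the denominator? We prove that the set $\cS$ of all these sums is
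\begin{equation}\label{eq:main}
  \cS=\bigcup_{d\ge0}\pi^{-d}\,\cP_d,
\end{equation}
where $\cP_d$ is the space of $d$-dimensional periods. Thus $(\log2)/\pi$ and $\zeta(3)/\pi^3$ have such series, as does every period of every variety over $\Qb$ after division by a power of $\pi$. Moreover, every nonzero real number in $\cS$ is a rational multiple of a series
\[
  \sum_{n=0}^\infty\frac{1054n+233}{m^n}\,\CT(\Lambda^n),
\]
where $m$ is an integer, $\Lambda$ is a Laurent polynomial with integer coefficients, and $\CT$ denotes the constant term.

Our second result concerns identities. Every element of $\cS$ turns out to be the mean of a rational function $R(x_1,\dots,x_n)$ over the torus $|x_i|=1$. Such a mean visibly vanishes if $R$ has a \emph{certificate}
\begin{equation}\label{eq:cert}
  R=\sum_{i=1}^{N}x_i\frac{\partial G_i}{\partial x_i}
   +\sum_{j=1}^{k}\frac{\partial}{\partial z_j}\bigl(z_j(1-z_j)H_j\bigr),
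\end{equation}
where $N\ge n$ and the $G_i,H_j$ are rational functions over $\Qb$ without poles for $|x_i|=1$, $0\le z_j\le1$. We prove that a certificate exists if and only if the mean vanishes as a formal period. It follows that the conjecture of Kontsevich and Zagier \cite[Section 4.1]{kz} is equivalent to the completeness of this one method of proof.

The proof of \eqref{eq:main} has three steps. In Section \ref{sec:series} we turn the mean of an algebraic function over a torus into a series. In Section \ref{sec:torus} we move an arbitrary domain of integration onto a torus, and this is where the powers of $\pi$ arise. Section \ref{sec:sums} supplies the opposite inclusion and concludes with Theorem \ref{thm:sums}. The result on certificates is Theorem \ref{thm:cert}. In Section \ref{sec:tele} we translate it back into the language of series and apply it to \eqref{eq:sun} and to the series of Ramanujan and the Chudnovskys.

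Series like \eqref{eq:sun} have usually been evaluated one family at a time, by a modular parametrization \cite{borwein,cwz,wz,rs} or by a Wilf--Zeilberger pair \cite{ez}. Guillera \cite{guillera} points out that the scope of the latter method is unknown. Binomial sums are the coefficients of diagonals of rational functions \cite{bls}, and it is well known that diagonals are period functions \cite{christol,melczer}. The inclusion $\subseteq$ in \eqref{eq:main} is therefore essentially standard, and the new point is the converse. The values of arbitrary $G$-functions, whose coefficients may have infinitely many primes in their denominators, are studied in \cite{fr}. The closest earlier result is due to Ayoub \cite{ayoub-ems,ayoub-ann}, who presents formal periods by algebraic functions on cubes, with $\pi$ inverted by hand. We rely on his presentation and remove from it both the algebraic functions and the inversion.

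\section{Notation}\label{sec:notation}

We write $\TT$ for the unit circle, $\DD$ for the closed unit disc, $I=[0,1]$ and $\theta_x=x\,\partial/\partial x$. A \emph{box} $K$ is a finite product of copies of $\TT$, $I$ and $\DD$. A \emph{polynomial} on $K$ is a polynomial over $\Qb\subset\CC$ in the coordinates and in the inverses of the circle coordinates. We let $\cR(K)$ be the ring of quotients of polynomials whose denominator has no zero on $K$. We let $\cN(K)$ be the ring of functions which are holomorphic near $K$ and algebraic over the polynomials. If $K$ has no disc factor, then $\mean f$ is the mean of $f$ over $K$, and $\mean f_y$ is the mean in the variable $y$ alone.

The space $\cP_d$ is the $\Qb$-span of the integrals $\int_\Gamma\omega$. Here $X$ is a smooth affine variety of dimension $d$ over $\Qb$, $\omega$ is a regular $d$-form, $X_0\subset X$ is a divisor with simple normal crossings, and $\Gamma\in H_d(X(\CC),X_0(\CC);\QQ)$. The union of the $\cP_d$ is the ring of periods \cite{kz,hm}. The subspace $\cP_d^\circ$ is spanned by the integrals with $X_0$ empty.

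We shall use three standard facts on approximation.
\begin{itemize}
\item[(A1)] The polynomials are dense in the algebra of continuous functions on $K$ which are holomorphic inside each disc factor, and $K$ is the maximal ideal space of this algebra. Hence an ideal of polynomials without common zero on $K$ has elements arbitrarily close to $1$ on $K$. In particular, every element of $\cR(K)$ can be written as $P/(1-\Lambda)$ with $|\Lambda|$ arbitrarily small.
\item[(A2)] If $K$ has no disc factor and $Z\subset K\times\CC^r$ is compact with finite fibres over $K$, then the polynomials are dense in $C(Z)$. Indeed, one interpolates on each fibre, glues by a partition of unity on $K$, and applies (A1).
\item[(A3)] A smooth affine variety $X\subset\CC^N$ over $\Qb$ is the image of a holomorphic retraction $\rho$, which is defined near $X$ and is algebraic over $\Qb$. Indeed, the tangent bundle has an algebraic complement in $X\times\CC^N$. On that complement, the map $(q,v)\mapsto q+v$ is invertible near the zero section.
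\end{itemize}

\section{Step I: From algebraic functions to series}\label{sec:series}

Furstenberg \cite{furstenberg} and Denef and Lipshitz \cite{dl} wrote algebraic power series as residues of rational functions. We need a version which holds on a whole torus. Its proof uses normalization in the manner of Artin and Mazur \cite{am}.

Call a polynomial $E(x,y)$ on $K\times\DD$ \emph{small} if $|E|<1$ and $|\partial_yE|<1$ there. By Rouch\'e's theorem, $y-E$ then has a single zero $Y_E(x)$ in $\DD$. We put
\[
  \delta_E=\theta_y\log(y-E)\in\cR(K\times\TT).
\]

\begin{proposition}\label{prop:res}
Let $K$ be a box without disc factors and let $g\in\cN(K)$. Then there are a small $E$ and a $G\in\cR(K\times\DD)$ such that
\[
  g(x)=G(x,Y_E(x))=\mean{G\delta_E}_y .
\]
If $g(\bar x)=\overline{g(x)}$, then $E$ and $G$ can be chosen with rational coefficients.
\end{proposition}

\begin{proof}
Let $A$ be the ring of polynomials on $K$, and let $B$ be its integral closure in $\Qb(x,g)$. The complex variety $Z$ defined by $B$ is normal and finite over the $x$-space. The elements of $B$ are meromorphic and locally bounded on a neighborhood $U$ of $K$, hence holomorphic. Evaluating them gives a holomorphic section $s\colon U\to Z$. Its image is a closed analytic subset of full dimension in the part of $Z$ over $U$. A normal variety is locally analytically irreducible, so this image is also open. By normality, $g$ is regular on $Z$ at each point of $s(K)$.

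By (A2) there is a $Y\in B$ which is close to $0$ on $s(K)$ and close to $3$ at all other points over $K$. We write $Y(x)$ for $Y(s(x))$. The characteristic polynomial $\chi\in A[y]$ of $Y$ factors over $K$ as
\[
  \chi(x,y)=(y-Y(x))\,\chi_1(x,y),\qquad \chi_1\ne0\quad\text{for }|y|\le2 .
\]
Let $V$ be a polynomial close to $1/\chi_1$ for $x\in K$, $|y|\le2$, and put $E=y-\chi V$. Then $E$ is close to $Y(x)$ in this range. Hence $E$ is small, and $Y_E=Y$.

Since $\chi$ has a simple root, $Y$ is a primitive element, and so $\chi_y(x,Y)B\subseteq A[Y]$. Consider the ideal of all $Q\in A[y]$ with $Q(x,Y)g\in A[Y]$. It contains $y-E$. For each $x_0\in K$ we can write $g=b_1/b_2$ with $b_i\in B$ and $b_2(s(x_0))\ne0$. A polynomial representing $\chi_y(x,Y)b_2$ then lies in the ideal and does not vanish at $(x_0,Y(x_0))$. By (A1), the ideal contains a $Q$ without zeros on $K\times\DD$. Writing $Q(x,Y)g=P(x,Y)$, we take $G=P/Q$. The formula for $\mean{G\delta_E}_y$ is the residue theorem.

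If $g(\bar x)=\overline{g(x)}$, we run the same argument over $\QQ$. All functions to be approximated then commute with complex conjugation. Averaging an approximation with its conjugate makes its coefficients real, and a small perturbation makes them rational.
\end{proof}

\begin{proposition}\label{prop:series}
Let $g\in\cN(\TT^k)$. Then $\mean g\in\cS$. Suppose further that $\mean g$ is real and nonzero, that $a,b$ are nonzero integers, and that $0<\varepsilon<1$. Then
\begin{equation}\label{eq:normal}
  \mean g=r\sum_{n=0}^\infty\frac{an+b}{m^n}\,\CT(\Lambda^n)
\end{equation}
with $r\in\QQ$, a positive integer $m$, and a Laurent polynomial $\Lambda$ over $\ZZ$ in $k+2$ variables such that $|\Lambda|<\varepsilon m$ on the torus.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:res}, $\mean g=\mean R$ with $R\in\cR(\TT^{k+1})$. Writing $R$ as in (A1) gives $\mean R=\sum_n\CT(P\Lambda^n)$. This is a binomial series by the multinomial theorem.

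For the second claim, replace $g$ by $\frac12\bigl(g(x)+\overline{g(\bar x)}\bigr)$, so that $R$ can be taken over $\QQ$. Choose $r\in\QQ$ with $\mean g/r$ close to $b$. From $R/r$ we subtract a Laurent polynomial over $\QQ$, without constant term, which approximates the nonconstant part of its Fourier series. The result has mean $\mean g/r$ and is uniformly close to $b$. Write it as $P/\Delta$ over $\QQ$, with $\Delta$ close to $1$. Then $L=(P-b+a)\Delta^2/a$ is close to $1$. With a new circle variable $y$ and a small rational $\eta>0$, define $\Lambda_0$ by
\[
  1-\Lambda_0=\Bigl(\frac{L+\Delta}{2}-\eta y\Bigr)\Bigl(1-\frac{L-\Delta}{2\eta y}\Bigr).
\]
If $\eta$ is fixed first and the approximations are good enough, then $|\Lambda_0|<\varepsilon$. Expanding both factors and using $\sum(j+1)^2q^j=(1+q)/(1-q)^3$, we find
\[
  \Bigl\langle\frac1{1-\Lambda_0}\Bigr\rangle_y=\frac1\Delta,\qquad
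  \Bigl\langle\frac1{(1-\Lambda_0)^2}\Bigr\rangle_y=\frac{L}{\Delta^3}.
\]
Therefore
\[
  \Bigl\langle\sum_{n=0}^\infty(an+b)\Lambda_0^n\Bigr\rangle_y
  =\frac{aL}{\Delta^3}+\frac{b-a}{\Delta}=\frac P\Delta .
\]
It remains to write $\Lambda_0=\Lambda/m$ and to take the mean in the other variables.
\end{proof}

\section{Step II: Moving cycles onto the torus}\label{sec:torus}

For $x_j=e^{i\vartheta_j}$ we define three elements of $\cN(\TT^2)$ by
\begin{gather*}
  p=(1+\cos\vartheta_1)(1+\cos\vartheta_2),\qquad
  \sigma=\frac{1-p}{(1+2p)^{3/2}},\\
  h=\frac12+\frac{1+\cos\vartheta_1+\cos\vartheta_2}{2\sqrt{1+2p}} .
\end{gather*}
They allow us to trade an interval for two circles at the price of a factor $1/\pi$.

\begin{proposition}\label{prop:arch}
We have $h(\TT^2)\subseteq I$, and $\mean{f(h)\sigma}=\mean f/\pi$ for all $f\in\cN(I)$. If $f=\partial_z(z(1-z)H)$ with $H\in\cN(I)$, then
\[
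  f(h)\sigma=\theta_{x_1}G_1+\theta_{x_2}G_2\qquad\text{with }G_1,G_2\in\cN(\TT^2).
\]
Both statements remain true in the presence of further variables.
\end{proposition}

\begin{proof}
We borrow from lattice physics \cite{qwz} the vector
\[
  \nu=(\sin\vartheta_1,\ \sin\vartheta_2,\ 1+\cos\vartheta_1+\cos\vartheta_2).
\]
It satisfies $|\nu|^2=1+2p$ and $\det(\nu,\partial_{\vartheta_1}\nu,\partial_{\vartheta_2}\nu)=p-1$. Hence $(s_1,s_2,s_3)=\nu/|\nu|$ maps $\TT^2$ to the unit sphere, with $s_3=2h-1$, and pulls the area form back to $-\sigma\,\md\vartheta_1\wedge\md\vartheta_2$. The south pole has the single preimage $(\pi,\pi)$, where $\sigma=1$. So the map has degree $-1$. By the theorem of Archimedes, the integral of $f(h)$ over the sphere is $4\pi\mean f$. Dividing by $4\pi^2$ gives the first claim.

If $\psi$ is the longitude, then the area form is $\pm2\,\md h\wedge\md\psi$, while $s_1\md s_2-s_2\md s_1=4h(1-h)\,\md\psi$. In the second claim, $f(h)$ times the area form is thus the differential of $\pm\frac12H(h)(s_1\md s_2-s_2\md s_1)$. We pull this identity back to $\TT^2$.
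\end{proof}

\begin{remark}
Expanding $\sigma$ in powers of $p$ and integrating termwise, without regard to convergence, turns $\mean\sigma=1/\pi$ into
\[
  \sum_{n=0}^\infty\frac{3n+1}{(-8)^n}\binom{2n}{n}^3\ \text{``$=$''}\ \frac1\pi .
\]
This is one of the divergent Ramanujan-type series in \cite{gz}. It thus expresses the degree of a map from the torus to the sphere.
\end{remark}

\begin{proposition}\label{prop:rel}
Every element of $\pi^{-d}\cP_d$ is the mean of some $g\in\cN(\TT^{2d})$.
\end{proposition}

\begin{proof}
Call a singular simplex in a smooth affine variety \emph{algebraic} if it extends holomorphically to a neighborhood of the standard simplex and is algebraic over $\Qb$. Algebraic simplices compute singular homology. To see this, subdivide a given chain finely, move its vertices to nearby algebraic points, and replace each simplex by the affine simplex with these vertices, followed by the retraction $\rho$. The straight-line homotopy, followed by $\rho$, connects the old chain to the new one. This homotopy is algebraic if the old chain is.

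We apply this to $X$ and to all intersections of components of $X_0$. By the Mayer--Vietoris resolution, every class $\Gamma\in H_d(X,X_0)$ is represented by an algebraic chain. Parametrizing the simplex polynomially by the cube, we see that every element of $\cP_d$ equals $\mean f$ for some $f\in\cN(I^d)$. By Proposition \ref{prop:arch} we may take
\[
  g=f(h_1,\dots,h_d)\,\sigma_1\cdots\sigma_d,
\]
where $h_j,\sigma_j$ are copies of $h,\sigma$ in the $j$th pair of circle variables.
\end{proof}

For closed cycles the dimension need not be doubled. The construction that shows this is in the spirit of Voevodsky's framed correspondences.

\begin{proposition}\label{prop:closed}
The means of the functions in $\cN(\TT^d)$ are exactly the elements of $\pi^{-d}\cP_d^\circ$.
\end{proposition}

\begin{proof}
Let $g\in\cN(\TT^d)$ and use Proposition \ref{prop:res}. From the hypersurface $y=E$ remove the zeros of $1-\partial_yE$ and of the denominator of $G$. What remains is smooth and affine. The graph of $Y_E$ over $\TT^d$ is a cycle in it, over which $G\,\md x_1\cdots\md x_d/(x_1\cdots x_d)$ has integral $(2\pi i)^d\mean g$.

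For the converse we may assume $d\ge1$. By the theorems of Pontryagin--Thom and Serre, framed bordism agrees rationally with homology. It therefore suffices to treat $\int_Mf^*\omega$, where $M$ is a closed, connected, stably parallelizable $d$-manifold and $f\colon M\to X(\CC)$ is smooth. After a homotopy, $f$ takes a constant value $f_0$ near some point $o$. The open manifold $M\setminus\{o\}$ is parallelizable, so it immerses in $\mathbb R^d$ by Hirsch's theorem \cite{hirsch}. This gives an immersion $\iota$ into $\TT^d$, and we orient $M$ accordingly. Let $N$ be the complement of a small open disc about $o$, so that $f=f_0$ near $\partial N$. Choose a smooth embedding $e\colon M\to\CC^r$, and regard $N$ as a subset of $\TT^d\times\CC^r$ by means of $(\iota,e)$.

We first complete $N$ to a branched cover of the torus. We claim that for large $k$ there are functions
\[
  Q_j(x,\zeta)=\zeta_j^k+(\text{a polynomial of total degree $<k$ in $\zeta$}),\qquad 1\le j\le r,
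\]
with coefficients smooth in $x\in\TT^d$, such that $Q=0$ and $\partial Q/\partial\zeta$ is the identity matrix at each point of $N$. Indeed, over a small open subset of $\TT^d$, the set $N$ lies on finitely many disjoint smooth graphs, and Hermite interpolation solves the problem. The conditions are affine in $Q$, so the local solutions can be glued by a partition of unity.

The zero set $Z$ of $Q$ is compact with finite fibres over $\TT^d$. For small $\eta$, the balls
\[
  \{\iota(q)\}\times\{\zeta:|\zeta-e(q)|\le\eta\},\qquad q\in N,
\]
are disjoint and meet $Z$ only in their centers. Define $\tilde f$ to be $f(q)$ on the ball belonging to $q$, and $f_0$ outside the balls. Then $\tilde f$ is smooth near $Z$. By (A2), it is approximated on $Z$ by a polynomial map $P$. The map $\Phi=\rho\circ P$ is holomorphic and algebraic on a complex neighborhood of $Z$. It is homotopic to $\tilde f$ on a neighborhood $O$ of $Z$ in $\TT^d\times\CC^r$.

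Now replace the lower coefficients of $Q$ by nearby Laurent polynomials over $\Qb$. The resulting map $Q'\colon\TT^d\times\CC^r\to\CC^r$ is proper, so by Sard's theorem its regular values form a dense open set. After adding a small algebraic constant, $0$ is one of them. The zero set $Z'$ is then a closed oriented manifold in $O$. It meets each of the balls transversally in one point, and therefore
\[
  \int_{Z'}\Phi^*\omega=\int_{Z'}\tilde f^*\omega=\int_Mf^*\omega .
\]

Over a complex neighborhood of $\TT^d$, the complex variety $Q'=0$ is smooth and finite. Let $g(x)\,\md x_1\cdots\md x_d/(x_1\cdots x_d)$ be the sum of $\Phi^*\omega$ over its sheets. This form is algebraic. It is also locally square integrable, so it extends holomorphically across the branch locus. Thus $g\in\cN(\TT^d)$. Outside a set of smaller dimension, $Z'\to\TT^d$ is a covering, and it preserves orientation because $\partial Q'/\partial\zeta$ is complex linear. Hence $\int_{Z'}\Phi^*\omega=(2\pi i)^d\mean g$.
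\end{proof}

\section{Step III: The set of sums}\label{sec:sums}

\begin{proposition}\label{prop:upper}
The sum of a binomial series lies in $\pi^{-d}\cP_d$ for some $d$.
\end{proposition}

\begin{proof}
By \cite[Theorem 3.5]{bls}, the series $A(t)=\sum A_nt^n$ is the diagonal of a rational power series $R(x_0,\dots,x_k)$ over $\Qb$. For small $t$, the number $(2\pi i)^kA(t)$ is thus the integral of
\[
  \omega_t=R\Bigl(\frac{t}{x_1\cdots x_k},x_1,\dots,x_k\Bigr)\frac{\md x_1\cdots\md x_k}{x_1\cdots x_k}
\]
over a small torus. Let $X$ be the complement of the zeros of the denominator in $(\CC^*)^k\times(\CC\setminus\{1\})$. Outside finitely many values, the projection of $X$ to the $t$-line is a locally trivial fibration \cite[Corollaire 5.1]{verdier}.

We avoid these values and stay in the disc of convergence of $A$, which has radius larger than $1$. Transport the torus to an algebraic point $t_0$ near $1$, and then once around $1$. The integral of $\omega_t$ over the transported cycle is analytic in $t$, so it remains $(2\pi i)^kA(t)$. The loop sweeps out a chain $\Gamma$ with boundary in the smooth divisor $t=t_0$. By Cauchy's formula,
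\[
  \int_\Gamma\frac{\md t}{t-1}\wedge\omega_t=(2\pi i)^{k+1}A(1).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:sums}
A complex number is the sum of a binomial series if and only if it lies in $\pi^{-d}\cP_d$ for some $d$. Let $\xi\in\pi^{-d}\cP_d$ be real and nonzero, let $a,b$ be nonzero integers, and let $0<\varepsilon<1$. Then $\xi$ is given by a series \eqref{eq:normal}, in which $\Lambda$ has $2d+2$ variables and $|\Lambda|<\varepsilon m$ on the torus. If $\xi\in\pi^{-d}\cP_d^\circ$, then $d+2$ variables suffice.
\end{theorem}

\begin{proof}
One direction is Proposition \ref{prop:upper}. The rest follows by inserting Propositions \ref{prop:rel} and \ref{prop:closed} into Proposition \ref{prop:series}.
\end{proof}

\begin{remark}
For instance, a series for $\zeta(3)/\pi^3$ results from
\[
  \frac{\zeta(3)}{\pi^3}=\frac43\Bigl\langle\frac{\sigma_1\sigma_2\sigma_3}{1+h_1h_2h_3}\Bigr\rangle .
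\]
The sequences produced by the theorem involve many summation indices, and we do not claim that they are related to modular forms.
\end{remark}

\section{Identities and their certificates}\label{sec:cert}

Fix infinitely many circle variables and infinitely many interval variables. Let $\cR$ and $\cN$ be the unions of the rings $\cR(K)$ and $\cN(K)$ over all boxes in these variables. For $f,g\in\cN$ we write $f\approx g$ if $f-g$ is a sum of terms
\begin{equation}\label{eq:stokes}
  \theta_xG\qquad\text{and}\qquad\partial_zG-G|_{z=1}+G|_{z=0},
\end{equation}
where $G\in\cN$, $x$ is a circle variable and $z$ is an interval variable. The second term equals $\partial_z(z(1-z)H)$, where $z(1-z)H=G-zG|_{z=1}-(1-z)G|_{z=0}$. So a certificate \eqref{eq:cert} is the same as a sum of terms \eqref{eq:stokes} with all $G$ in $\cR$.

We put
\[
  w(z)=\frac4{1+z^2},\qquad c(z)=\Bigl(\frac{1+iz}{1-iz}\Bigr)^4 .
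\]
Then $\mean w=\pi$, $c'/c=2iw$, and $c$ maps $I$ once around $\TT$. To \emph{cut} a circle variable $x$ is to replace $f(x)$ by $f(c(z))w(z)$, with a new variable $z$. Since $c(0)=c(1)$, cutting preserves the relation $\approx$.

\begin{proposition}\label{prop:rules}
Let $f\in\cN$, possibly depending on further variables, and let every variable introduced below be new. Then:
\begin{itemize}
\item[(a)] $f(z)\approx f(z')$ for interval variables, and $f(u)\approx f(xu)\approx f(x)$ for circle variables;
\item[(b)] $f(x)w(z)\approx f(c(z))w(z)$;
\item[(c)] $f(z)\sigma\approx f(h)\sigma$.
\end{itemize}
\end{proposition}

\begin{proof}
The first relation in (a) follows from
\begin{equation}\label{eq:swap}
  \partial_z\bigl(zf(zz')\bigr)=\partial_{z'}\bigl(z'f(zz')\bigr).
\end{equation}
For the second we use a homotopy familiar from motivic cohomology \cite{mvw}:
\[
  Q=r^2-\bigl((1-z)(x+u)+z(1+xu)\bigr)r+xu .
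\]
For $x,u\in\TT$ and $z\in I$ both roots lie on $\TT$. Indeed, $r/\sqrt{xu}$ satisfies a reciprocal quadratic equation with middle coefficient in $[-2,2]$. Integrating over the boundary of a thin annulus about $\TT$, put
\[
  G_1=\frac{-1}{2\pi i}\oint f(r)\frac{\theta_uQ}{Q}\frac{\md r}r,\qquad
  G_2=\frac{-1}{2\pi i}\oint f(r)\frac{\partial_zQ}{Q}\frac{\md r}r .
\]
These functions are holomorphic, and they are algebraic by the residue theorem. We have $\partial_zG_1=\theta_uG_2$, as well as $G_1|_{z=0}=f(u)$ and $G_1|_{z=1}=f(xu)$. Hence $f(u)\approx f(xu)$, and (a) follows by symmetry.

For (b), let $G=f(xc(z))\,z\,w(zz')$. By \eqref{eq:swap},
\[
  \partial_zG=\theta_x\bigl(2iw(z)G\bigr)+\partial_{z'}\bigl(f(xc(z))\,z'w(zz')\bigr).
\]
This gives $f(x)w(z')\approx f(xc(z))w(z)$. Now cut $u$ in $f(xu)\approx f(u)$, and rename $z'$ by (a).

For (c), note that $sf(sz)-sf(z)$ vanishes at $s=0$ and $s=1$. Its derivative with respect to $s$ is $\partial_z(zf(sz))-f(z)$. Put $s=h$ in this derivative and multiply by $\sigma$. The result is $\approx0$ by Proposition \ref{prop:arch}, and it is also $\approx(f(h)-f(z))\sigma$.
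\end{proof}

By (a), variables may be renamed. Multiplying functions in disjoint sets of variables therefore makes $\cN/{\approx}$ a commutative ring. The same construction with interval variables only gives a ring $\bP^{+}$. Let $\varpi$ be the class of $w$, and put $\bP=\bP^+[1/\varpi]$.

By a theorem of Ayoub \cite{ayoub-ems,ayoub-ann}, $\bP$ is the algebra of formal periods of \cite[Section 4.1]{kz}. The latter is generated by the symbols $(X,X_0,\omega,\Gamma)$ and by the inverse of $2\pi i$, subject to linearity, change of variables and Stokes' formula. (Ayoub works with functions holomorphic on $\DD^k$. This makes no difference, since subdividing the cube preserves classes and relations and eventually produces such functions.) The \emph{conjecture of Kontsevich and Zagier} says that the evaluation map $\bP\to\CC$ is injective.

If $f\in\cN$ involves $n$ circle variables, we cut them all and divide by $\varpi^n$. This defines the \emph{formal mean} $[f]\in\bP$, which evaluates to $\mean f$. It is a ring homomorphism on $\cN/{\approx}$. The next proposition shows that $\pi$ is already invertible there.

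\begin{proposition}\label{prop:unit}
We have $w(z)\sigma\approx1$. The formal mean is an isomorphism from $\cN/{\approx}$ to $\bP$.
\end{proposition}

\begin{proof}
Let $\Omega=\{(u,v)\in\CC^2:1+uv\ne0\}$ and
\[
  \mu=\frac{\md u\wedge\md v}{1+uv}=\md\log u\wedge\md\log(1+uv).
\]
For a map $(u,v)\colon\TT^2\to\Omega$ with components in $\cN(\TT^2)$, write the pullback of $\mu$ as $\{u,v\}\,\md\log x_1\wedge\md\log x_2$. As for the Dennis--Stein symbols of $K$-theory,
\begin{equation}\label{eq:ds}
  \{u,v+v'+uvv'\}=\{u,v\}+\{u,v'\}.
\end{equation}
Homotopic maps have equivalent symbols. Indeed, a homotopy can be approximated by the linear interpolation of its ends plus $z(1-z)$ times a polynomial, and $\mu$ is closed.

We claim that $\{u,v\}$ is equivalent to a constant whenever $1+uv$ is homotopic to $x_1$ as a map to $\CC^*$. The space $\Omega$ is the complement of a hyperbola. Thus $\pi_1(\Omega)=\ZZ$, detected by the winding number of $1+uv$, and $H_2(\Omega)=\ZZ$, generated by the torus $|u|=|1+uv|=1$. Consider two maps $\TT^2\to\Omega$ inducing the same surjection on $\pi_1$. After they are made to agree on the $1$-skeleton, the obstruction to a homotopy lies in the group
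\[
  H^2(\TT^2;\pi_2(\Omega))\cong\pi_2(\Omega)_{\pi_1(\Omega)}\cong H_2(\Omega).
\]
Here the coefficients are twisted, the first isomorphism is Poincar\'e duality, and the second holds because the group $\ZZ$ has no homology in degrees $2$ and $3$. The obstruction is the difference of the images of the fundamental class. So our map is homotopic to $(x_2^m,(x_1-1)x_2^{-m})$ for some $m\in\ZZ$, and the symbol of this map is $-m$. This proves the claim.

In the notation of the proof of Proposition \ref{prop:arch}, now take
\[
  u=s_1+is_2,\qquad v=(s_1-is_2)\,\frac{c(h)-1}{4h(1-h)} .
\]
These lie in $\cN(\TT^2)$, and $1+uv=c(h)$. Since $|u|$ is a function of $h$, the form $\mu$ becomes $i\,\md\psi\wedge2iw(h)\,\md h$. Hence $\{u,v\}$ is a nonzero constant multiple of $w(h)\sigma$.

The function $u$ has four zeros on $\TT^2$. Choose a continuous map to $\CC^*$ which is homotopic to $x_1$ and equal to $1$ near these zeros. Write it as $1+uv'$, and replace $v'$ by a nearby polynomial. The claim applies to the first and last symbols in \eqref{eq:ds}, so $w(h)\sigma$ is equivalent to a constant. Taking means shows that the constant is $1$. By Proposition \ref{prop:rules}(c), $w(z)\sigma\approx1$.

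The natural map $\bP^+\to\cN/{\approx}$ therefore extends to $\bP$. The formal mean is a left inverse of this extension, and the extension is surjective by Proposition \ref{prop:rules}(b).
\end{proof}

It remains to pass from algebraic to rational functions. A \emph{presentation} of $g\in\cN(K)$ is a product $G\delta_{E_1}\cdots\delta_{E_r}$, where the $E_j(x,y_j)$ are small, the $y_j$ are distinct new variables, and $G\in\cR(K\times\DD^r)$ satisfies $G(x,Y_{E_1},\dots,Y_{E_r})=g$. By Proposition \ref{prop:res}, a presentation with $r=1$ exists. We call an element of $\cR$ \emph{negligible} if it is a sum of rational functions of the following three kinds, where $y$ is a circle variable:
\begin{itemize}
\item[(N1)] $\theta_yG$;
\item[(N2)] $yG$, where $G\in\cR(K\times\DD)$ and $y$ is the disc variable;
\item[(N3)] $f\cdot(\delta_E-1)$, where $E$ is small and $f$ does not depend on $y$.
\end{itemize}

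\begin{proposition}\label{prop:pres}
Modulo negligible functions, a presentation of $g$ depends only on $g$. It is linear in $g$ and commutes with the derivations $\theta_x$ and $\partial_z$ in the variables of $K$.
\end{proposition}

\begin{proof}
Consider two presentations. Comparing with a third one if necessary, we may assume that their new variables are disjoint. By (N3), we may then give both the same factors $\delta_{E_j}$. For uniqueness and linearity it thus suffices to show that a presentation of $0$ is negligible.

Let $P$ be the numerator of $G$ in such a presentation, and let $\mathfrak a$ be the ideal generated by the $y_j-E_j$. At the points of $K\times\DD^r$ where $\mathfrak a$ vanishes, it defines a smooth variety, namely the graph of the $Y_{E_j}$. The polynomial $P$ vanishes on this graph. So $P$ lies in $\mathfrak a$ locally at every point of $K\times\DD^r$, and the ideal $(\mathfrak a:P)$ has no common zero there. By (A1),
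\[
  G=\sum_j(y_j-E_j)G_j,\qquad G_j\in\cR(K\times\DD^r).
\]
After multiplication by $\delta_{E_1}\cdots\delta_{E_r}$, the $j$th term is of kind (N2) in $y_j$.

Finally, let $\partial$ be one of the derivations and let $G\delta_E$ present $g$. Since $\partial\delta_E=-\theta_y\bigl(\partial E/(y-E)\bigr)$, we have
\[
  \partial(G\delta_E)=\Bigl(\partial G+\partial_yG\,\frac{\partial E}{1-\partial_yE}\Bigr)\delta_E
  -\theta_y\Bigl(\frac{G\,\partial E}{y-E}\Bigr).
\]
By implicit differentiation, the first term on the right presents $\partial g$.
\end{proof}

\begin{theorem}\label{thm:cert}
The formal mean $\cR\to\bP$ is surjective, and its kernel consists exactly of the functions which have a certificate \eqref{eq:cert}. The conjecture of Kontsevich and Zagier holds if and only if, for all $n$, every $R\in\cR(\TT^n)$ with $\mean R=0$ has a certificate.
\end{theorem}

\begin{proof}
Negligible functions have certificates. This is clear for (N1), and for (N2) and (N3) it follows from
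\[
  \partial_z\bigl(zy\,G(zy)\bigr)=\theta_y\bigl(y\,G(zy)\bigr),\qquad
  \partial_z\bigl(f\delta_{zE}\bigr)=-\theta_y\Bigl(\frac{fE}{y-zE}\Bigr).
\]
The same identities apply to algebraic $G$ and $f$. So if $G\delta_E$ presents $g$, then
\[
  G\delta_E-g=(G-g)\delta_E+g\,(\delta_E-1)\approx0 .
\]
Together with Proposition \ref{prop:unit}, this proves surjectivity.

A function with a certificate has formal mean zero. Conversely, let $R\in\cR$ with $[R]=0$. By Proposition \ref{prop:unit}, $R$ is a sum of terms \eqref{eq:stokes} with $G\in\cN$. Replace each $G$ by a presentation, and note that restricting a presentation to $z=0$ or $z=1$ presents the restriction. By Proposition \ref{prop:pres}, the new sum differs by a negligible function from $R$, which is its own presentation. Hence $R$ has a certificate.

The conjecture therefore implies the existence of certificates. For the converse, take an element of $\bP$. By Proposition \ref{prop:rules}(c), its product with a power of the unit $[\sigma]=1/\varpi$ is the formal mean of a function of circle variables only. Passing to a presentation, this product is $[R]$ with $R\in\cR(\TT^n)$. If the element evaluates to zero, then $\mean R=0$, and a certificate for $R$ shows that the element vanishes.
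\end{proof}

\begin{remark}
Assuming the conjecture, $\pi$ itself is not the sum of a binomial series. Otherwise, by Theorem \ref{thm:sums}, $\varpi^{d+1}$ would be a linear combination of $d$-dimensional formal periods. For the action of the motivic Galois group on cycles \cite{hm}, such periods lie in a sum of quotients of groups $H_d(X,X_0)$, whose weights are at least $-2d$. But $\varpi^{d+1}$ has weight $-2d-2$.
\end{remark}

\section{Further consequences for series}\label{sec:tele}

Call $R(x,t)\in\cR(\TT^n\times\DD)$ \emph{admissible} if it has a denominator, without zeros on $\TT^n\times\DD$, which equals $1$ at $t=0$. We call its mean $A(t)=\mean R_x=\sum A_nt^n$ a \emph{tame} series. The $A_n$ are then binomial sums, and their geometric decay can be read off from $R$ by Cauchy's estimate. Tame series form a ring. We say that $A$ \emph{telescopes} if $A(t)/(1-t)$ is tame, that is, if
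\[
  A_n=B_n-B_{n-1},\qquad B_{-1}=0,
\]
with $\sum B_nt^n$ tame. This is a finite proof of $\sum A_n=0$, since equality of binomial sums is decidable \cite{bls}.

Every $P/(1-\Lambda)$ as in (A1) is the value at $t=1$ of the admissible function $P/(1-t\Lambda)$. We apply this to a fixed presentation $\tilde\sigma\in\cR(\TT^3)$ of $\sigma$ and obtain a tame series $W$ with $W(1)=1/\pi$.

\begin{theorem}\label{thm:tele}
Let $A$ be the mean of an admissible $R$, and suppose that $[R(x,1)]=0$. Then $W^kA$ telescopes for some $k$. In particular, the conjecture of Kontsevich and Zagier implies this for every tame $A$ with $A(1)=0$.
\end{theorem}

\begin{proof}
Let $\cT$ be the space of all $R_0(x,1)$, where $R_0$ is admissible and its mean vanishes identically in $t$. If $R_1$ is admissible and $R_1(x,1)=R_0(x,1)$, then $(R_1-R_0)/(1-t)$ is admissible. So the mean of $R_1$ telescopes whenever $R_1(x,1)\in\cT$.

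The functions (N1)--(N3) in circle variables lie in $\cT$. To see this, extend $G$ and $f$ to admissible functions as above, using (A1) on $K\times\DD$ in the case (N2), and replace $E$ by $tE$.

By Theorem \ref{thm:cert}, $R(x,1)$ has a certificate \eqref{eq:cert}. Substitute $z_j=h_j$ in it and multiply by $\sigma_1\cdots\sigma_k$. Proposition \ref{prop:arch} then shows that $R(x,1)\sigma_1\cdots\sigma_k$ is a sum of terms $\theta_xG$, with $G$ algebraic on a torus. We apply Proposition \ref{prop:pres}, whose proof introduces no interval variables. It follows that the presentation $R(x,1)\tilde\sigma_1\cdots\tilde\sigma_k$ lies in $\cT$. This function is the value at $t=1$ of an admissible function with mean $W^kA$.
\end{proof}

For the best-known series no conjecture is needed.

\begin{proposition}
Let $\sum A_n=C/\pi$ be Sun's series \eqref{eq:sun}, Ramanujan's series \cite{ramanujan} with the factor $26390n+1103$, or the Chudnovskys' series \cite{cc} with the factor $545140134n+13591409$. Then $A(t)=\sum A_nt^n$ is tame, and $W^k(A-CW)$ telescopes for some $k$.
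\end{proposition}

\begin{proof}
For $\alpha\notin[1,\infty)$ let
\[
  \kappa_\alpha=\frac1{1-\alpha p/4},\qquad
  F(\alpha)=\mean{\kappa_\alpha}={}_2F_1(\tfrac12,\tfrac12;1;\alpha).
\]
Suppose that $\alpha\ne0$ is algebraic. Partial fractions in $x_2$, together with the algebraic form of (N2) for $x_2$ and $1/x_2$, show that $\kappa_\alpha$ and $\partial_\alpha\kappa_\alpha$ are equivalent to $(1-\alpha\cos^2\frac{\vartheta_1}2)^{-1/2}$ and its derivative. Their formal means are thus $1/\varpi$ times formal periods of the first and second kind of a curve isogenous to the Legendre curve with parameter $\alpha$. For curves with complex multiplication by a given field, these periods lie in $\Qb[\omega^{\pm1},\varpi^{\pm1}]$, where $\omega$ is one formal period of the first kind. Evaluation is injective on this ring, because the value of $\omega$ is algebraically independent of $\pi$ \cite{chudnovsky}.

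In each case we shall exhibit admissible functions $R$ and $R'$ with the following properties.
\begin{itemize}
\item The mean of $R$ is $A$, and $R'(x,1)=R(x,1)$.
\item The mean of $R'$ is a polynomial over $\cR(\DD)$ in functions $F(\alpha(t))$ and $F'(\alpha(t))$. Here each $\alpha\in\cR(\DD)$ vanishes at $0$ and avoids $[1,\infty)$, and the $\alpha(1)$ belong to curves with complex multiplication by one field.
\end{itemize}
This suffices. By the first property, $A-\mean{R'}_x$ telescopes. By the second, $\mean{R'}_x$ is also the mean of an admissible function built from the $\kappa_\alpha$ and $\partial_\alpha\kappa_\alpha$. Since $A(1)=C/\pi$, the previous paragraph shows that Theorem \ref{thm:tele} applies to $\mean{R'}_x-CW$.

For the last two series let $\Lambda=(1+x_1+x_2+x_3)^\ell/(x_1x_2x_3)$, with $\ell=4$ and $\ell=6$ respectively. Take $R=(b+a\theta_\zeta)(1-\zeta\Lambda)^{-1}$ at $\zeta=t/396^4$ or $\zeta=-t/640320^3$, where $an+b$ is the linear factor. By \cite[Theorem 5.7]{borwein}, the mean of $(1-\zeta\Lambda)^{-1}$ is $(1+\alpha)F(\alpha)^2$ or $\sqrt{1-\alpha+\alpha^2}\,F(\alpha)^2$. Here $\zeta$ is a rational function of $\alpha$ with a simple zero at $0$, and the two series correspond to singular values of $\alpha$ very close to $0$. We obtain $R'$ by letting $\alpha$ run linearly in $t$ from $0$ to this value. In the second case we do so with a rational parameter of the conic $\beta^2=1-\alpha+\alpha^2$ instead.

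For Sun's series let $\mathcal K(u,v)$ be the average over both signs of
\[
  \frac1{1+4up\,(\sqrt{1+4v}\pm2\sqrt v\cos\vartheta_3)^2}.
\]
This is a rational function, and it has no poles on $\TT^3$ if
\begin{equation}\label{eq:domain}
  16|u|\bigl(\sqrt{1+4|v|}+2\sqrt{|v|}\bigr)^2<1 .
\end{equation}
By Laplace's integral, its mean is $\sum_k(-u)^k\binom{2k}k^2P_{2k}(\sqrt{1+4v})$, where $P_{2k}$ is the Legendre polynomial. By \cite[Proposition 2.1]{rs}, we may take for $R$ the function $(233+1054(\theta_u+\theta_v))\mathcal K$ at $(u,v)=(t/60,t/3840)$. Wan and Zudilin \cite{wz} showed that, for $X,Y$ near $1$, the substitution
\[
  u=-\Bigl(\frac{X-Y}{4(1+XY)}\Bigr)^2,\qquad
  1+4v=\Bigl(\frac{(X+Y)(1-XY)}{(X-Y)(1+XY)}\Bigr)^2
\]
turns the mean of $\mathcal K$ into $\frac12(1+XY)F(1-X^2)F(1-Y^2)$.

We use three facts from \cite[Propositions 4.1, 4.5 and 5.1]{rs} and their proofs. First, $(1/60,1/3840)$ is the image of a pair $(X_1,Y_1)$ of singular moduli for $\QQ(\sqrt{-5})$. Secondly, along the segment from $(1,1)$ to $(X_1,Y_1)$, both coordinates have positive real part, $1+XY\ne0$, and $u,v$ are regular and satisfy \eqref{eq:domain}. Thirdly, at $(X_1,Y_1)$ we have $1054(\theta_u+\theta_v)=r\partial_X+s\partial_Y$ with algebraic constants $r,s$.

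By approximating a conformal map, choose a polynomial $\varphi$ with $\varphi(0)=0$ and $\varphi(1)=1$ which maps $\DD$ into a thin neighborhood of $I$. Then
\[
  R'=\varphi(t)^3\,(233+r\partial_X+s\partial_Y)\,\mathcal K
\]
at $X=1+\varphi(t)(X_1-1)$, $Y=1+\varphi(t)(Y_1-1)$ has the required properties. The factor $\varphi^3$ removes the poles of the derivatives of $v$ at $X=Y$.
\end{proof}

\begin{remark}
Ekhad and Zeilberger \cite{ez} remarked that they knew no terminating identity behind the series with the factor $26390n+1103$. The proposition provides one, but in a wider sense than theirs: it is an identity between multiple sums, not a pair of hypergeometric terms. Our argument uses the known value of the series and gives no bound on the size of the identity.
\end{remark}

\end{document}
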